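\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumitem}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title[Refined quantum curves from one loop equation]{Refined quantum curves from one loop equation:\\ the genus 0 case}
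\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kidwai and Osuga that refined topological recursion quantizes spectral curves of genus zero and degree two. Integrated along an arbitrary divisor, the recursion becomes one loop equation, which gives a second order differential equation at each point of weight $\beta^{-1/2}$. One such point yields the quantum curve with its explicit coefficients. Two such points yield, through a commutator, the symmetry of the multidifferentials. We also make explicit a condition at $x=\infty$ that the original proof uses tacitly, and show that it is necessary when $\beta\neq1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Kidwai and Osuga \cite{KO} proved that the wavefunction of refined topological recursion on a curve of genus zero and degree two solves an explicit second order equation. The purpose of this paper is to give a simpler proof, starting from the definition of the recursion and assuming none of its properties. There are two steps.
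\begin{enumerate}
\item We integrate the recursion along a divisor with arbitrary points and weights, and obtain a single loop equation. At a point of weight $\beta^{-1/2}$ it is a Riccati equation. When all other points are poles of $y\,dx$, it is the Riccati equation of the quantum curve.
\item To identify its solution with the logarithmic derivative of the wavefunction, we need the multidifferentials to be symmetric. We get this from the same equation, by taking two points of weight $\beta^{-1/2}$ and commuting the two differential operators.
\end{enumerate}

\subsection{Background and motivation}

\subsubsection{Refined topological recursion}
Topological recursion \cite{EO} attaches multidifferentials $\omega_{g,n}$ to a spectral curve. Its $\beta$-deformation was proposed for matrix models by Chekhov and Eynard \cite{CE} and formulated geometrically in \cite{KO,O}. It has since been applied to $b$-Hurwitz numbers \cite{CDO}, Klein surfaces \cite{CGGO} and quantum modularity \cite{FO}.

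The recursion singles out one variable, so the symmetry of $\omega_{g,n}$ has to be proved. In \cite{KO} the recursion is substituted into itself, two families of residues at moving points are exchanged, and the resulting terms are regrouped in a long computation that is only partly written out. The case of $\omega_{\frac12,2}$ has its own proof. In the unrefined theory such computations can be avoided with the Airy structures of Kontsevich and Soibelman \cite{KS}. As Osuga points out \cite{O}, that method does not apply as it stands, because the refined recursion does not localize at the ramification points.

\subsubsection{Quantum curves}
Unrefined quantum curves in genus zero were constructed by Bouchard and Eynard \cite{BE} and by Iwaki, Koike and Takei \cite{IKT}. The proof in \cite{KO}, which is the only one we know of the refined theorem, follows \cite{IKT}. After symmetry, it establishes the dilaton equation and the absence of residues. It then derives three successive recursions, compares the last with the WKB recursion, and finds the potential by a separate low order computation. That the coefficients are functions of $x$ is quoted from \cite{IKT}.

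\subsubsection{Sources of the method}
Integrating loop equations along general divisors is an idea of \cite{BE} and of Eynard and Garcia-Failde \cite{EG}. The latter obtain a system of partial differential equations for $\beta=1$, where symmetry is already known. The weight $\beta^{-1/2}$ is that of a degenerate field \cite{BPZ}, and it was used for quantum curves of $\beta$-ensembles in \cite{MS}. Our operators are weighted versions of those of Muirhead and Kaneko \cite{Mu,Ka}. Commutation relations of the kind we need appear in \cite{Du,HNTT}, and deducing symmetry order by order from a commutation relation is the argument of \cite{KS}. The evaluation of the recursion by the residue theorem is taken from \cite{KO}.

What we add is the observation that the operator of the quantum curve, taken at two points, can replace the missing Airy structure. We also give a scaling argument that treats all endpoints of integration together.

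\subsection{Main results}
Let $y^2=Q(x)$ be a genus zero degree two refined spectral curve with parameters $\bm\mu$. Let $\psi^{\rm TR}$ be its wavefunction for a divisor $[z]-\sum_p\nu_p[p]$ of degree zero, where $p$ runs over the poles of $y\,dx$.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:cubic}]\label{thm:intro}
Suppose that $Q(x)\,dx^2$ has a pole at $x=\infty$, or that $\beta=1$. Then
\begin{equation}\label{eq:QC}
\Big(\hbar^2\frac{d^2}{dx^2}+q\,\hbar\frac{d}{dx}+r\Big)\psi^{\rm TR}=0,\qquad q=\hbar q_1,\quad r=r_0+\hbar r_1+\hbar^2r_2,
\end{equation}
where $q_1,r_0,r_1,r_2$ are the rational functions of $x$ given in \eqref{eq:coeff}. If $q(x,\hbar;\bm\nu)$ and $r(x,\hbar;\bm\nu)$ denote these expressions at $\beta=1$, then
\begin{equation}\label{eq:shift}
q=\beta^{-\frac12}\,q(x,\hbar\beta^{-\frac12};\bm\nu),\qquad r=\beta^{-1}\,r(x,\hbar\beta^{-\frac12};\widehat{\bm\nu}),
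\end{equation}
where $\hat\nu_p=\nu_p-\ord_p(y)\,\frac{1+\mu_p}{2}\,(\beta-1)$.
\end{theorem}

The hypothesis at infinity is not in the statement in \cite{KO}, but it removes no true case: \emph{for every curve that violates it and every $\beta\ne1$, equation \eqref{eq:QC} is false} (Proposition \ref{prop:cubic}). If $\infty$ is not a branch point, the hypothesis is the inclusion $\tP\subset\cP$, which \cite{KO} asserts and uses throughout. If $\infty$ is a branch point, it is needed for $\omega_{\frac12,2}$ to be symmetric. All the examples of \cite{KO} satisfy it.

The proof uses only the residue theorem and direct calculation. It needs no exchange of residues, no separate symmetry argument in low order, no dilaton equation, and no result from the unrefined theory. The other main result of \cite{KO}, the list of properties RTR1--RTR4, follows with little extra work (Theorem \ref{thm:RTR}).

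\subsection{Comments and open problems}
\begin{itemize}
\item A reader interested only in the quantum curve may skip Section \ref{sec:rest}. Section \ref{sec:ex} is needed only for curves without a pole at infinity.
\item We do not treat curves of higher genus, or zeros of $y\,dx$ away from the ramification points. It would be interesting to know whether a commutator of the same kind can be used on the higher genus conjectures of \cite{O}.
\end{itemize}

\section{Refined topological recursion}

\subsection{Refined spectral curves and the recursion}

\begin{definition}
A \emph{genus zero degree two refined spectral curve} consists of the following data.
\begin{itemize}
\item Functions $x,y$ generating the function field of $\Sigma=\mathbb P^1$, with $y^2=Q(x)$ for a rational function $Q$ that is not a square. We write $\sigma$ for the covering involution of $x$ and $\cR$ for its set of fixed points. The form $\lambda=y\,dx$ must have no zeros outside $\cR$, and zeros of order at most two on $\cR$.
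\item A set $\tP_+$ of representatives for the $\sigma$-orbits in $\tP$, the set of zeros and poles of $y$ outside $\cR$, and numbers $\mu_p\in\mathbb C$ for $p\in\tP_+$. We put $\mu_{\sigma(p)}=-\mu_p$.
\end{itemize}
\end{definition}

This includes every curve allowed in \cite{KO}. Let $\cP$ be the set of poles of $\lambda$, let $\cP^{(1)}$ be the set of simple poles, and put $m_p=\Res_p\lambda$ and $\cR^*=\cR\setminus\cP$.

Since $\sigma^*\lambda=-\lambda$, the order of $\lambda$ at a point of $\cR$ is even. In particular $\cP^{(1)}\cap\cR=\varnothing$. The divisor of $\lambda$ has degree $-2$, so the two points of $\cR$ are not both poles. We can therefore fix a coordinate $z$ with
\[
\sigma(z)=-z,\qquad \cR=\{0,\infty\},\qquad \infty\notin\cP .
\]
The only zeros of $Q\,dx^2$ are simple zeros at branch points. Hence
\[
y=s/A(x),\qquad s^2=N(x),
\]
where $N$ is a squarefree polynomial of degree one or two and $A$ is a polynomial. The order of $Q\,dx^2$ at $x=\infty$ is $2\deg A-\deg N-4\le1$, so $\deg A\le3$. Until Section \ref{sec:cubic} we make the following assumption.

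\begin{assumption}\label{ass}
$Q(x)\,dx^2$ has a pole at $x=\infty$. Equivalently, $\deg A\le2$.
\end{assumption}

It implies $\tP\subset\cP$. We shall use the differentials
\begin{equation}\label{eq:eta}
\eta_p(z)=\frac{dz}{z-p}-\frac{dz}{z+p}=\frac{s(p)}{s(z)}\,\frac{dx}{x-x(p)} .
\end{equation}
The second formula is for $x(p)\neq\infty$. If $x(p)=\infty$, then $\eta_p$ is a constant multiple of $dx/s$. We also put $\dd\omega=dx\cdot d(\omega/dx)$, acting on the first variable, and
\[
\Delta B(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2}+\frac{dz_1dz_2}{(z_1+z_2)^2},\qquad \alpha=\beta^{-\frac12},\qquad \sQ=\alpha^{-1}-\alpha\qquad(\beta\in\mathbb C^*).
\]

\begin{definition}[\cite{KO}]
The \emph{refined topological recursion} starts from
\begin{equation}\label{eq:init}
\omega_{0,1}=\lambda,\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1+z_2)^2},\qquad
\omega_{\frac12,1}=\frac{\sQ}{2}\Big(-\frac{dy}{y}+\sum_{p\in\tP_+}\mu_p\ord_p(y)\,\eta_p\Big).
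\end{equation}
For $2g,n\in\mathbb Z_{\ge0}$ with $2g+n\ge2$, and $J=(z_1,\dots,z_n)$, it sets
\begin{equation}\label{eq:RTR}
\omega_{g,n+1}(z,J)=-\sum_{o\,\in\,\cR\cup\tP_+\cup\{-z\}\cup\sigma(J)}\ \Res_{\zeta=o}\ \frac{\eta_\zeta(z)}{2\lambda(\zeta)}\,\Rec_{g,n+1}(\zeta,J).
\end{equation}
Here $\Rec_{0,3}=\frac12\Delta B(\zeta,z_1)\,\Delta B(\zeta,z_2)$, and in all other cases
\begin{align*}
\Rec_{g,n+1}(\zeta,J)={}&\sum_{i=1}^n\Delta B(\zeta,z_i)\,\omega_{g,n}(\zeta,J\setminus z_i)
+\sum^{**}_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,|J_1|+1}(\zeta,J_1)\,\omega_{g_2,|J_2|+1}(\zeta,J_2)\\
&+\omega_{g-1,n+2}(\zeta,\zeta,J)+\sQ\,\dd\omega_{g-\frac12,n+1}(\zeta,J).
\end{align*}
The sum marked $**$ omits terms with a factor $\omega_{0,1}$ or $\omega_{0,2}$, and terms of negative genus are zero.
\end{definition}

By induction, $\omega_{g,n+1}(z,J)$ is symmetric in $J$.

\begin{remark}
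Two conventions need a comment. First, \cite{KO} writes $\omega_{0,2}$ for $B=dz_1dz_2/(z_1-z_2)^2$. Following \cite{O}, we use this symbol for $-B(\sigma(z_1),z_2)=B-dx_1dx_2/(x_1-x_2)^2$, which is the form that enters the wavefunction. Second, \cite{KO} gives $\omega_{\frac12,1}$ both as a residue and by the closed formula in \eqref{eq:init}. We find that the two differ by the relabelling $\bm\mu\mapsto-\bm\mu$. We use the closed formula, since it is the one that matches the shift $\widehat{\bm\nu}$ in \cite{KO}.
\end{remark}

\subsection{The loop equation on divisors}
Fix a small disc $\Omega$ whose closure is disjoint from its $\sigma$-image and from $\cR\cup\cP$. For a divisor $D=\sum_{i=1}^\ell a_i[z_i]$ in $\Omega$, with complex weights of sum zero, define
\begin{equation}\label{eq:W}
W=\sum_{k\ge-1}\hbar^kW_k,\qquad W_k(z;D)=\sum_{2g-1+n=k}\frac1{n!}\int_D\!\cdots\!\int_D\omega_{g,n+1}(z,\cdot,\dots,\cdot).
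\end{equation}
Thus
\begin{equation}\label{eq:W0}
W_{-1}=\lambda,\qquad W_0=\omega_{\frac12,1}-\sum_i\frac{a_i\,dz}{z+z_i}.
\end{equation}
The coefficient of $t_1\cdots t_n$ in $W_k(z;\sum_jt_jD_j)$ is $\int_{D_1}\!\cdots\int_{D_n}\omega_{g,n+1}$. Taking $D_j=[z_j]-[z_j']$ and differentiating recovers $\omega_{g,n+1}$. We call this \emph{polarizing}. Put
\[
V=\sum_i\frac{a_i\,dx}{x-x(z_i)},\qquad
\nabla W(z;D)=d_\zeta\,\partial_t\,W\big(z;D+t[\zeta]-t[\zeta']\big)\Big|_{t=0,\ \zeta=z}.
\]
So $\nabla W$ is formed from the $\omega_{g,n+2}(z,z,\cdot,\dots,\cdot)$ in the same way as $W$, and
\begin{equation}\label{eq:move}
d_{z_i}W(z;D)\big|_{z=z_i}=a_i\nabla W(z_i;D).
\end{equation}

To \emph{freeze} a point $z_i$ is to set it equal to a point of $\cP$. The other points are called \emph{free}. Terms of $V$ with $x(z_i)=\infty$ are zero. The next lemma is the result of evaluating the residues in \eqref{eq:RTR}, and is proved in Appendix \ref{app:loop}.

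\begin{lemma}[Loop equation]\label{lem:loop}
Suppose only that $\tP\subset\cP$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each $W_k$ is rational in $z,z_1,\dots,z_\ell$. It has poles only where a variable lies in $\cR\cup\cP$ or two variables sum to zero.
\item Any of the $z_i$ can be frozen, one after another, without meeting a pole. The result depends only on the resulting divisor $D$, and is still given by the iterated integrals \eqref{eq:W}. For $k\ge1$ it is regular at $z\in\cP$.
\item Whichever points are frozen,
\begin{equation}\label{eq:loop}
W^2+\nabla W+\sQ\,\dd W+VW-\lambda\sum_{i\ \rm free}a_i\,\eta_{z_i}\,\frac{W}{\lambda}(z_i)=U\,dx^2 ,
\end{equation}
where, with $\rho_p=\Res_pW_0$,
\begin{equation}\label{eq:U}
U\,dx^2=\frac{\lambda^2}{\hbar^2}+\frac{\lambda}{\hbar}\sum_{p\in\cP}\rho_p\,\eta_p+\lambda\,\vartheta,\qquad
\vartheta=-\sum_{p\in\cP^{(1)}}\frac{\rho_p\,\rho_{\sigma(p)}}{2m_p}\,\eta_p .
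\end{equation}
\end{enumerate}
\end{lemma}

If no point is frozen, $U$ does not depend on $D$. For $p\in\cP$, formula \eqref{eq:eta} shows that $A^2y\,\eta_p/dx$ is a constant multiple of the polynomial $A/(x-x(p))$, or of $A$ if $x(p)=\infty$. Hence $U$ is a rational function of $x$, and under Assumption \ref{ass}
\begin{equation}\label{eq:quad}
A^2U\ \text{ is a polynomial in $x$ of degree at most two.}
\end{equation}

Write $w=W/dx$, $x_i=x(z_i)$, $x_{ij}=x_i-x_j$, $A_i=A(x_i)$, $\partial_i=\partial/\partial x_i$ and $b_i=a_i/\alpha$. The following computation will be used twice.

\begin{lemma}[A point of weight $\alpha$]\label{lem:ric}
Let $z_1$ be free with $a_1=\alpha$, and put $S=\alpha\,w(z_1;D)$. At $z=z_1$, the left side of \eqref{eq:loop} divided by $dx^2$ equals
\begin{equation}\label{eq:ric}
\beta\big(S^2+\partial_1S\big)+\Big(\frac{A_1'}{A_1}+\sum_{i\ne1}\frac{b_i}{x_{1i}}\Big)S-\sum_{i\neq1\ \rm free}\frac{A_i}{A_1}\,\frac{a_i\,w(z_i;D)}{x_{1i}} .
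\end{equation}
The same identity holds for any truncation of $W$ in powers of $\hbar$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, a free point $z_i$ contributes
\[
a_i\,\frac{A(x)\,w(z)-A_i\,w(z_i)}{A(x)\,(x-x_i)}
\]
to the last two terms on the left of \eqref{eq:loop}. For $i=1$ this tends to $\alpha(w'+wA_1'/A_1)$ as $z\to z_1$, where $w'$ is the $x$-derivative at fixed $D$. By \eqref{eq:move}, $\partial_1S=\alpha w'+\alpha^2\nabla W/dx^2$. Since $\sQ+\alpha=\alpha^{-1}$,
\[
w^2+\nabla W/dx^2+(\sQ+\alpha)\,w'=\beta\big(S^2+\partial_1S\big).\qedhere
\]
\end{proof}

\subsection{Properties of the recursion}

\begin{theorem}\label{thm:RTR}
Under Assumption \ref{ass}, the following hold for $2g+n\ge2$.
\begin{enumerate}[label={\bf RTR\arabic*:},leftmargin=1.7cm]
\item $\omega_{g,n+1}$ is symmetric.
\item The poles of $\omega_{g,n+1}(z,J)$ in $z$ lie in $\cR^*\cup\sigma(J)$.
\item $\omega_{g,n+1}$ has no residues.
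\item If $n>0$ and $\Phi$ is a local primitive of $\lambda$, then
\[
(2g-2+n)\,\omega_{g,n}(J)=-\sum_{o\in\cR^*\cup\sigma(J)}\Res_{z=o}\Phi(z)\,\omega_{g,n+1}(z,J).
\]
\end{enumerate}
\end{theorem}

No point is frozen in this subsection.

\subsubsection{Proof of RTR1}
Take $a_1=a_2=\alpha$, so that $b_1=b_2=1$. For $j=1,2$ define
\[
H_j=\beta A_j\partial_j^2+A_j'\partial_j+\sum_{i\ne j}\frac{b_iA_j\partial_j-A_i\partial_i}{x_{ji}}-A_jU(x_j).
\]
The next identity uses only that $A$ and $A^2U$ have degree at most two. It is verified in Appendix \ref{app:comm}.

\begin{lemma}[Commutator]\label{lem:comm}
We have $[H_1,H_2]=c\,(H_1-H_2)$, where $c=\frac12A''-(A_1+A_2)/x_{12}^2$.
\end{lemma}

\begin{proposition}[RTR1]\label{prop:sym}
Every $\omega_{g,n}$ is symmetric.
\end{proposition}

\begin{proof}
Suppose this is known for $2g-2+n\le k$, as it is for $k=0$. For $D$ in $\Omega$ put
\[
F=\sum_{2g-2+n\le k,\ n\ge1}\frac{\hbar^{2g-2+n}}{n!}\int_D\!\cdots\!\int_D\omega_{g,n},\qquad E_j=e^{-F}H_j\big(e^F\big).
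\]
By symmetry, $\partial_iF=a_i\sum_{m\le k}\hbar^mw_m(z_i;D)$, where $w_m=W_m/dx$. So by Lemma \ref{lem:ric}, $E_j\,dx^2/A_j$ is the left side minus the right side of \eqref{eq:loop} at $z=z_j$, with $W$ truncated after $\hbar^k$. The full series solves \eqref{eq:loop}, and the first term lost by truncating is $2\hbar^k\lambda W_{k+1}$. Hence
\[
E_j=-2\hbar^k\,s(z_j)\,w_{k+1}(z_j;D)+O(\hbar^{k+1}).
\]
Since $A_1\partial_1F=\alpha\,s(z_1)/\hbar+O(1)$, the Leibniz rule gives
\[
e^{-F}H_1H_2\big(e^F\big)=E_1E_2-4\alpha^{-1}\hbar^{k-1}s(z_1)s(z_2)\,\partial_1w_{k+1}(z_2;D)+O(\hbar^k).
\]
By Lemma \ref{lem:comm}, exchanging $1$ and $2$ changes this by a multiple of $E_1-E_2=O(\hbar^k)$. Therefore $\partial_1w_{k+1}(z_2;D)=\partial_2w_{k+1}(z_1;D)$, that is,
\[
\sum_{2g+n=k+1}\frac1{n!}\int_D\!\cdots\!\int_D\big(\omega_{g,n+2}(z_1,z_2,\cdot,\dots,\cdot)-\omega_{g,n+2}(z_2,z_1,\cdot,\dots,\cdot)\big)=0 .
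\]
Take $D=D'+\alpha([z_1]-[z_1']+[z_2]-[z_2'])$ and let $z_j'\to z_j$. The identity then holds for an arbitrary divisor $D'$ of degree zero. Polarizing shows that $\omega_{g,n+2}$ is symmetric in its first two variables. It is already symmetric in its last $n+1$ variables, so the induction is complete.
\end{proof}

\subsubsection{Proof of RTR2, RTR3 and RTR4}\label{sec:rest}
RTR2 follows from Lemma \ref{lem:loop}(i) and (ii) by polarizing. For $n\geq1$, polarizing also exhibits $\omega_{g,n+1}(z,J)$ as the $z_1$-derivative of a rational expression. With RTR1 this gives RTR3 for $n\ge1$.

For RTR4, put $\langle f\rangle=\sum_{p\in\cP}\Res_{\zeta=p}f(\zeta)\lambda(\zeta)$, which vanishes for constant $f$. Define a derivation on functions of $D$ by
\[
\delta G=\big\langle\,\partial_tG(D+t[\zeta]-t[\zeta'])|_{t=0}\,\big\rangle ,
\]
and apply $\delta+\hbar^2\partial_\hbar$ to \eqref{eq:loop}. We have $\delta V=0$, because $\sigma^*\lambda=-\lambda$. The new point $\zeta$ in the sum over $i$ contributes
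\[
-\lambda\sum_{p\in\cP}\Res_{\zeta=p}\eta_\zeta\,W(\zeta;D)=-\frac{2\lambda^2}{\hbar}-\lambda\sum_{p\in\cP}\rho_p\eta_p=\hbar^2\partial_\hbar\big(U\,dx^2\big).
\]
Here we used the residue theorem for $W_{-1}$ and the regularity of $W_k$ on $\cP$ for $k\geq1$. So $Y=(\delta+\hbar^2\partial_\hbar)W$ solves the homogeneous linearization of \eqref{eq:loop}. The lowest order term of that equation is $2\lambda/\hbar$ times the lowest order term of $Y$. Thus $Y=0$, which says $\delta W_{k+1}=-kW_k$.

Polarizing gives $\langle f\rangle=-(2g-2+n)\,\omega_{g,n}(J)$ for the rational function $f=\int^\zeta\omega_{g,n+1}(\cdot,J)$. By the residue theorem and integration by parts, $\langle f\rangle$ is the sum of the residues of $\Phi\,df$ over $\cR^*\cup\sigma(J)$. This is RTR4.

Finally, $(2g-1)\,\omega_{g,1}(z)=-\langle\int^\zeta_{\zeta'}\omega_{g,2}(z,\cdot)\rangle$, with paths avoiding $\cR^*$. Integrating $z$ around a point of $\cR^*$ gives RTR3 for $n=0$. \qed

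\section{Quantum curves}

\subsection{The wavefunction and the main theorem}
Choose numbers $\nu_p$, $p\in\cP$, with sum $1$, and let $D(z;\bm\nu)=[z]-\sum_p\nu_p[p]$. The \emph{wavefunction} is $\psi^{\rm TR}(x)=\varphi^{\rm TR}(z(x))$, where $z(x)$ is any local inverse of $x$ and
\[
\log\varphi^{\rm TR}(z)=\sum_{2g\ge0,\ n\ge1}\frac{\hbar^{2g-2+n}}{\beta^{n/2}\,n!}\int_{D(z;\bm\nu)}\!\cdots\int_{D(z;\bm\nu)}\omega_{g,n}.
\]
The integrals with $2g-2+n>0$ converge by Lemma \ref{lem:loop}(ii). As in \cite{KO}, the other three terms are defined through their $z$-derivatives, and factors independent of $z$ are ignored.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, $\psi^{\rm TR}$ is a formal solution of \eqref{eq:QC} with
\begin{equation}\label{eq:coeff}
\begin{aligned}
q_1&=\frac1\beta\Big(\frac{A'}{A}-\sum_{p\in\cP,\ x(p)\ne\infty}\frac{\nu_p}{x-x(p)}\Big),&\qquad r_0&=-\frac{Q}{\beta},\\
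r_1&=\frac{1}{\beta^{3/2}}\,\frac{y}{dx}\sum_{p\in\cP\setminus\cR}\hat\nu_p\,\eta_p,&
r_2&=\frac1{\beta^2}\,\frac{y}{dx}\sum_{p\in\cP^{(1)}}\frac{\hat\nu_p\,\hat\nu_{\sigma(p)}}{2m_p}\,\eta_p .
\end{aligned}
\end{equation}
These are rational functions of $x$, and they obey \eqref{eq:shift}.
\end{theorem}

\begin{remark}
Here $\hat\nu_p=\nu_p$ when $\ord_p(y)=0$. The $\hat\nu_p$ need not sum to $1$, so in \eqref{eq:shift} the unrefined $r$ is understood through its formula, as in \cite{KO}. The coefficients \eqref{eq:coeff} are those of \cite{KO}. For $r_1$ and $r_2$ this is \eqref{eq:eta}, and for $q_1$ a comparison of residues gives
\begin{equation}\label{eq:qz}
\beta q_1\,dx=-\frac{dy}{y}+\frac{dz}{z}-\sum_{p\in\cP}\frac{\nu_p+\nu_{\sigma(p)}}{z-p}\,dz .
\end{equation}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Take $D=\alpha D(z_1;\bm\nu)$. Its only free point is $z_1$, which has weight $\alpha$. By Lemmas \ref{lem:loop} and \ref{lem:ric}, $S=\alpha\,w(z_1;D)$ satisfies, as a function of $x=x_1$,
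\begin{equation}\label{eq:final}
S^2+\frac{dS}{dx}+q_1S=\frac{U}{\beta}.
\end{equation}
For $p\in\cP\setminus\cR$, formulas \eqref{eq:init} and \eqref{eq:W0}, with $\sQ=\alpha(\beta-1)$, give
\[
\rho_p=\tfrac12\sQ\ord_p(y)\,(\mu_p-1)+\alpha\,\nu_{\sigma(p)}=\alpha\,\hat\nu_{\sigma(p)} .
\]
Since $\eta_{\sigma(p)}=-\eta_p$, formula \eqref{eq:U} now reads $-\hbar^2U/\beta=r_0+\hbar r_1+\hbar^2r_2$. In particular the $r_i$ are rational in $x$.

The $z$-derivative of an $n$-fold integral in $\log\varphi^{\rm TR}$ is a sum of $n$ terms, which are equal by Proposition \ref{prop:sym}. Hence $\frac{d}{dx}\log\psi^{\rm TR}=S$, for any choice of paths, and \eqref{eq:final} is equivalent to \eqref{eq:QC}. The rule \eqref{eq:shift} is read off from \eqref{eq:coeff}. \qed

\section{Examples and the condition at infinity}\label{sec:ex}

\subsection{Curves of hypergeometric type}
For the nine families listed in \cite{KO}, one can take $A=1$, $x$ or $x(x-1)$, so Assumption \ref{ass} holds. For example, the Weber curve $y^2=\frac14x^2-m$ has $A=1$, $\cP=\{\infty_\pm\}$ and $\cP^{(1)}=\varnothing$, with $\ord_{\infty_\pm}(y)=-1$ and $\eta_{\infty_\pm}=\mp dx/(2y)$. In terms of $\epsilon_1=\hbar\beta^{1/2}$ and $\epsilon_2=-\hbar\beta^{-1/2}$ we obtain
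\[
\Big(\epsilon_1^2\frac{d^2}{dx^2}+\frac{\epsilon_2(\nu_{\infty_+}-\nu_{\infty_-})-(\epsilon_1+\epsilon_2)\mu_{\infty_+}}{2}+m-\frac{x^2}{4}\Big)\psi^{\rm TR}=0,
\]
in agreement with \cite{KO}.

\subsection{Curves without a pole at infinity}\label{sec:cubic}
We now drop Assumption \ref{ass}. A simple curve that violates it is $y^2=x^{-5}$.

\begin{proposition}\label{prop:cubic}
If $\deg A=3$, then \eqref{eq:QC} with the coefficients \eqref{eq:coeff} holds if and only if $\beta=1$.
\end{proposition}

\begin{proof}
\emph{The case $\beta=1$.} Change $x$ by a M\"obius transformation that sends a pole of $Q\,dx^2$ to infinity, keeping $\lambda$ fixed. Since $\sQ=0$, the recursion involves $x$ only through the set $\tP_+$, and by induction and RTR2 for the new curve the residues there vanish. So $\varphi^{\rm TR}$ is unchanged. By \eqref{eq:qz}, equation \eqref{eq:QC} written in the coordinate $z$ is also unchanged. Theorem \ref{thm:main} therefore applies.

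\emph{The case $\beta\ne1$, with $x=\infty$ not a branch point.} Let $p$ be the point over $x=\infty$ with $\sigma(p)\in\tP_+$. When some variables in \eqref{eq:RTR} approach $p$, the residues at their $\sigma$-images and at $\sigma(p)$ combine into an integral over one fixed circle. So $\omega_{0,3}$, $\omega_{\frac12,2}$ and $\omega_{1,1}$ stay regular, and the coefficient of $\hbar$ in $d\log\varphi^{\rm TR}$ is regular at $p$.

On the other hand, as $x\to\infty$ the function $y$ is of exact order $x^{-2}$, while $q_1\sim2\alpha^2/x$ and $r_1,r_2=O(x^{-4})$. Let $\sum_k\hbar^kS_k$ solve the Riccati equation of \eqref{eq:QC} with $S_{-1}=\alpha y$. Then $S_0\sim(1-\alpha^2)/x$ and
\[
-2\alpha yS_1=S_0^2+S_0'+q_1S_0+r_2\sim\alpha^2(1-\alpha^2)/x^2 .
\]
So $S_1dx$ has a double pole at $p$, and \eqref{eq:QC} fails.

\emph{The case $\beta\neq1$, with $x=\infty$ a branch point.} Here $\tP\subset\cP$, so Lemma \ref{lem:loop} and \eqref{eq:final} still hold. Choose $z$ with $x=z^2+\mathrm{const}$. Then
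\[
v:=dz/\lambda=v_0z^{-2}+v_1+v_2z^2+v_3z^4,\qquad v_3\ne0,
\]
and $h:=\omega_{\frac12,1}/\lambda$ equals $\frac12\sQ\,(v'+v/z)$ plus a linear combination of $z^{-2},1,z^2$. The part of \eqref{eq:W1} below that is linear in $D$ gives
\[
\frac{2\,\omega_{\frac12,2}(z,\zeta)}{dz\,d\zeta}=\partial_\zeta\Big(\sQ\,\partial_z\frac{v(z)}{z+\zeta}-\frac{h(z)-h(\zeta)}{z-\zeta}+\frac{h(-z)-h(\zeta)}{z+\zeta}\Big).
\]
Substituting the monomials one at a time, we find
\[
\omega_{\frac12,2}(z,\zeta)-\omega_{\frac12,2}(\zeta,z)=4\sQ\,v_3\,(z-\zeta)\,dz\,d\zeta .
\]
The form $\omega_{0,3}$ does not depend on $\beta$, so it is symmetric by the first case. Hence the coefficient of $\hbar$ in $d\log\varphi^{\rm TR}-S\,dx$ is $-\alpha^2\sQ\,v_3\sum_p\nu_p(z-p)^2dz\neq0$. A formal solution of \eqref{eq:final} is determined by its leading term, so \eqref{eq:QC} fails.
\end{proof}

\appendix
\section{Proofs of lemmas}

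\subsection{Proof of Lemma \ref{lem:loop}}\label{app:loop}
Put $z_0=z$. Call a rational expression $f\,dz_0^{e_0}\cdots dz_\ell^{e_\ell}$ \emph{tame} if:
\begin{enumerate}[label=(T\arabic*)]
\item the denominator of $f$ is a product of factors $z_i+z_j$ (possibly with $i=j$) and $z_i-p$ with $p\in\cP$;
\item whenever we substitute $z_i=p_i+\varepsilon t_i$ and $dz_i=\varepsilon\,dt_i$ for some of the variables, with $p_i\in\cP$, the result has no pole at $\varepsilon=0$.
\end{enumerate}
Tameness is preserved by sums, products and the operators $dz_i\,\partial/\partial z_i$. If $e_i=0$, then (T2) excludes the factors $z_i-p$, so $z_i$ can be frozen.

Freezing, and restricting to a diagonal $z_i=z_j$, also preserve tameness. Indeed, in (T2) they amount to setting $t_i=0$, or to identifying two variables. This cannot lower the $\varepsilon$-order of the numerator, and it leaves that of each factor of the denominator unchanged. Freezing a variable commutes with identifying two others, since the denominator does not vanish identically when both are done.

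The expressions $1/\lambda$ and $W_0$ are tame, and $dz/(z\pm z_i)$ satisfies (T2). Because $\tP\subset\cP$, the poles of $x$ lie in $\cR\cup\cP$, so $\dd=dz\,(\partial_z-x''(z)/x'(z))$ preserves tameness. So does $\nabla$.

For $k\ge0$ put
\[
\Rec^{(k)}=\sum_{j=0}^kW_jW_{k-j}+\nabla W_k+\sQ\,\dd W_k+VW_k .
\]
We prove by induction on $k\ge0$ that \emph{$W_{k+1}$ is tame and that, whichever points are frozen, it is regular at $z\in\cP$ and satisfies}
\begin{equation}\label{eq:step}
2W_{k+1}=-\frac{\Rec^{(k)}}{\lambda}+\sum_{i\ \rm free}a_i\,\eta_{z_i}\,\frac{W_k}{\lambda}(z_i)+\delta_{k,0}\,\vartheta .
\end{equation}

\smallskip
\noindent\emph{Step 1: behaviour on $\cP$.}
In this step any points may be frozen. Since $D$ has degree zero, $V=\sum_ia_i\big(\frac{dz}{z-z_i}+\frac{dz}{z+z_i}\big)$. So \eqref{eq:W0} gives
\begin{equation}\label{eq:lin}
W_0+\sigma^*W_0+V+\sQ\,\frac{dy}{y}=0,\qquad\text{hence}\qquad
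\frac{\Rec^{(0)}}{\lambda}=\frac{\nabla W_0-W_0\,\sigma^*W_0}{\lambda}+\sQ\,d\Big(\frac{W_0}{\lambda}\Big).
\end{equation}
Here $W_0$ has only simple poles and $\nabla W_0=dz^2/(4z^2)$. It follows that $\vartheta$ is the unique linear combination of the $\eta_p$, $p\in\cP$, for which $\Rec^{(0)}/\lambda-\vartheta$ is regular on $\cP$.

For $k\ge1$ and $p\in\cP$ we claim that
\begin{equation}\label{eq:claim}
\Rec^{(k)}/\lambda\ \text{ is regular at }z=p,\qquad (W_k/\lambda)(z_i)\ \text{ vanishes at }z_i=p\ \text{ for each free }i .
\end{equation}
By (T2), $\Rec^{(k)}$ has at most a double pole and $W_k(z_i)$ at most a simple pole. This suffices if $p$ is a multiple pole of $\lambda$. If $p$ is a simple pole, then $p\ne0$, so $(z,z_i)=(p,p)$ does not lie on $z+z_i=0$. By the induction hypothesis, $W_k$ has no pole along $z=p$ or $z_i=p$ either. Hence $W_k(z_i)$ is regular at $p$, and by the same argument with an extra free point, so is $\nabla W_k$. Then $\Rec^{(k)}$ has at most a simple pole, which proves \eqref{eq:claim}.

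\smallskip
\noindent\emph{Step 2: the residues.}
Let $z$ and all the $z_i$ lie in $\Omega$. By (T1) and polarization, the residues at $-z$ and $\sigma(J)$ in \eqref{eq:RTR} add up to an integral around $\sigma(\Omega)$, which commutes with $\int_D$. We have $2\omega_{\frac12,1}+\int_D\Delta B=2W_0+V$. Therefore the sum of $\frac1{n!}\int_D\cdots\int_D\Rec_{g,n+1}$ over $2g+n=k+2$ is $\Rec^{(k)}+\frac14\delta_{k,0}V^2$, and
\[
2W_{k+1}(z)=-\sum_{o\in\cR\cup\tP_+\cup\sigma(\Omega)}\Res_{\zeta=o}\ \frac{\eta_\zeta(z)}{\lambda(\zeta)}\Big(\Rec^{(k)}(\zeta)+\tfrac14\delta_{k,0}V(\zeta)^2\Big).
\]
The term with $V^2$ is $\sigma$-invariant in $\zeta$. It has poles only in $\Omega\cup\sigma(\Omega)$, because $V$ vanishes on $\cR$. Its residues in $\sigma(\Omega)$ are therefore half of the total, which is zero.

For the other term we pass to the complementary poles by the residue theorem. The poles $\zeta=z$ and $\zeta=z_i$ give the first two terms of \eqref{eq:step}. By Step 1, the points of $\cP$ give nothing if $k\ge1$. If $k=0$ they give $\sum_{p\in\sigma(\tP_+)}\eta_p\Res_p\vartheta=\vartheta$, because the poles of $\vartheta$ lie in $\tP$.

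This proves \eqref{eq:step} when no point is frozen. Each term satisfies (T2), and the poles along $z=z_i$ cancel. Hence $W_{k+1}$ is tame.

\smallskip
\noindent\emph{Step 3: freezing.}
If $k\ge1$, then by \eqref{eq:claim} a point drops out of the sum in \eqref{eq:step} as soon as it is frozen, and what remains is regular on $\cP$.

If $k=0$, then before freezing we have, by \eqref{eq:lin},
\begin{equation}\label{eq:W1}
2W_1+\sQ\,d\Big(\frac{W_0}{\lambda}\Big)=\frac{W_0\,\sigma^*W_0-\nabla W_0}{\lambda}+\sum_ia_i\,\eta_{z_i}\frac{W_0}{\lambda}(z_i)+\vartheta .
\end{equation}
The left side is regular at $z=z_i$ and the right side is anti-invariant under $\sigma$, so both are regular at $z=-z_i$. By Step 1 they are also regular on $\cP$. Their poles in $z$ thus lie in the fixed set $\cR^*$, and freezing preserves this property. The form $d(W_0/\lambda)$ is regular on $\cP$ after freezing, and hence so is $W_1$. The frozen terms of the sum, added to the original $\vartheta$, form a linear combination of the $\eta_p$. By the uniqueness in Step 1, this is the $\vartheta$ of the frozen divisor. The induction is complete.

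\smallskip
\noindent\emph{Conclusion.}
Part (i) follows from (T1). For $k\ge0$, the coefficient of $\hbar^k$ in \eqref{eq:loop} is \eqref{eq:step}. The coefficient of $\hbar^{-2}$ is trivial. By \eqref{eq:lin}, that of $\hbar^{-1}$ says
\[
W_0-\sigma^*W_0=\sum_{i\ \rm free}a_i\eta_{z_i}+\sum_{p\in\cP}\rho_p\eta_p ,
\]
which holds because both sides have simple poles with the same residues. This proves (iii).

Formula \eqref{eq:step} determines the frozen $W_k$ recursively from the divisor alone. Finally, freeze the endpoints of $D_n,\dots,D_1$, in that order, in the coefficient of $t_1\cdots t_n$ in $W_k(z;\sum_jt_jD_j)$. This computes the iterated integral $\int_{D_1}\!\cdots\int_{D_n}\omega_{g,n+1}$. When all the $D_j$ equal $D$, this coefficient is $n!$ times the part of $W_k(z;D)$ of degree $n$ in the weights. So \eqref{eq:W} remains valid, which proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:comm}}\label{app:comm}
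Since $\deg A\le2$, Taylor's formula gives $c=A_1'/x_{12}-2A_1/x_{12}^2$. Write $u=AU=M/A$, where $\deg M\le2$ by \eqref{eq:quad}. Then $H_j=L_j+X+\sum_{i\ge3}T_{ji}$, with
\[
L_j=\beta A_j\partial_j^2+A_j'\partial_j-u_j,\qquad X=\frac{A_1\partial_1-A_2\partial_2}{x_{12}},\qquad T_{ji}=\frac{b_iA_j\partial_j-A_i\partial_i}{x_{ji}} .
\]
Operators in disjoint sets of variables commute, so
\[
[H_1,H_2]=[L_1-L_2,X]+\sum_{i\ge3}[X+T_{1i},\,X+T_{2i}].
\]

For the first bracket we compute
\begin{align*}
[A_1\partial_1^2,X]&=c\,A_1\partial_1^2+2A_1A_2\Big(\frac{\partial_1\partial_2}{x_{12}^2}+\frac{\partial_1-\partial_2}{x_{12}^3}\Big),\\
[A_1'\partial_1,X]&=c\,A_1'\partial_1+\frac{A_1A_2'\,\partial_1+A_2A_1'\,\partial_2}{x_{12}^2},\\
[u_1,X]&=c\,u_1+\Big(\frac{M_1+M_2}{x_{12}^2}-\frac{M''}{2}\Big),
\end{align*}
where all coefficients stand to the left of the derivatives. The last term on each line is symmetric in $1$ and $2$, as are $X$ and $c$. Hence $[L_1-L_2,X]=c\,(L_1-L_2)$.

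For the other brackets, take $i=3$. The coefficients of $\partial_1$ and $\partial_3$ in the vector field $[X+T_{13},X+T_{23}]$ are, respectively,
\begin{align*}
b_3A_1\Big(\frac{A_1}{x_{12}x_{13}^2}-\frac{A_1}{x_{12}^2x_{13}}-\frac{A_2}{x_{12}^2x_{23}}+\frac{A_3}{x_{13}^2x_{23}}\Big)&=\tilde c\,\frac{b_3A_1}{x_{13}},\\
A_3\Big(\frac{A_3}{x_{13}x_{23}^2}-\frac{A_3}{x_{13}^2x_{23}}-\frac{A_1}{x_{12}x_{13}^2}-\frac{A_2}{x_{12}x_{23}^2}\Big)&=\tilde c\,\Big(\frac{A_3}{x_{23}}-\frac{A_3}{x_{13}}\Big),
\end{align*}
where
\[
\tilde c=\frac{A_3x_{12}^2-A_1x_{23}^2-A_2x_{13}^2}{x_{12}^2\,x_{13}\,x_{23}} .
\]
The coefficient of $\partial_2$ follows by exchanging $1$ and $2$. So the bracket equals $\tilde c\,(T_{13}-T_{23})$. The numerator of $\tilde c$ has degree at most two in $x_3$, vanishes at $x_3=x_1$ and $x_3=x_2$, and has $x_3^2$-coefficient $c\,x_{12}^2$. Hence $\tilde c=c$. \qed

\end{document}
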